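\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=2.75cm, vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\bg}{\bar{g}}
\newcommand{\bh}{\bar{h}}
\newcommand{\ox}{\overline{X}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mco}{\mathcal{O}}
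\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcy}{\mathcal{Y}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp compactness for the fractional Yamabe problem]{The sharp dimension range for compactness of the fractional Yamabe problem on non-umbilic conformal infinities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^{n+1},g^+)$ be an asymptotically hyperbolic manifold of positive type whose scalar curvature is $-n(n+1)+o(\rho^2)$ and whose conformal infinity has no umbilic point, and let $\ga\in(0,1)$. Kim, Musso and Wei proved that the solution set of the $\ga$-Yamabe problem is compact if $n$ is at least $4$, $5$, $6$ or $7$, depending on $\ga$. We prove compactness whenever $n\ge 2+2\ga$, and we show that this range is optimal. Indeed, if $2\le n<2+2\ga$, a smooth perturbation of the metric vanishing to infinite order at infinity produces an unbounded sequence of solutions of the critical equation. The same construction gives umbilic counterexamples to compactness in every dimension $n\ge2$.
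\end{abstract}
\maketitle

\section{Introduction}
Let $(X^{n+1},g^+)$, $n\ge2$, be a connected asymptotically hyperbolic manifold with conformal infinity $(M^n,[\bh])$. We denote by $\rho$ the geodesic defining function of $\bh$, and assume that $\bg=\rho^2g^+$ is smooth on $\ox$. For $\ga\in(0,1)$, scattering theory \cite{JS,GZ} provides a conformally covariant operator $P^\ga_{\bh}=P^\ga[g^+,\bh]$ on $M$ of order $2\ga$. Put
\[\nu=n-2\ga,\qquad p_*=\frac{n+2\ga}{n-2\ga},\qquad q=p_*+1.\]
We study the equation
\begin{equation}\label{eq_Y}
P^\ga_{\bh}u=u^p,\qquad u>0\quad\text{on }M,\qquad 1<p\le p_*.
\end{equation}
For $p=p_*$, its solutions correspond to conformal metrics of constant positive $\ga$-scalar curvature. Finding them is the fractional Yamabe problem, introduced by Gonz\'alez and Qing \cite{GQ} on the basis of the extension theorems of Caffarelli and Silvestre \cite{CaS} and Chang and Gonz\'alez \cite{CG}. See \cite{KMW2,MN,ALW} for later developments.

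For the classical Yamabe problem, the solution set on a manifold other than the round sphere is compact if $n\le24$, by Khuri, Marques and Schoen \cite{KMS}. It need not be compact if $n\ge25$, by Brendle \cite{Br} and Brendle and Marques \cite{BM}. If $\ga=1/2$ and $g^+$ has constant scalar curvature, \eqref{eq_Y} is the scalar-flat boundary Yamabe problem. There, compactness for nowhere umbilic boundaries is due to Almaraz \cite{Al} for $n\ge6$ and to Kim, Musso and Wei \cite{KMW4} for $3\le n\le5$. Recently Gong, Kim, Musso and Wei \cite{GKMW1,GKMW2} determined the critical dimensions of that problem for general and for umbilic boundaries.

Much less is known for general $\ga\in(0,1)$. We call $(X,g^+)$ \emph{admissible} if
\begin{equation}\label{eq_pos}
\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\ga^2,\qquad
\Lambda^\ga(M,[\bh])=\inf_{u\ne0}\frac{\int_MuP^\ga_{\bh}u\,dv_{\bh}}{\|u\|_{L^q(M)}^2}>0,
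\end{equation}
and the scalar curvature satisfies
\begin{equation}\label{eq_R}
R[g^+]+n(n+1)=\sigma\rho^2+O(\rho^3)\quad\text{for some }\sigma\in C^\infty(M).
\end{equation}
Let $\pi$ be the second fundamental form of $M$ in $(\ox,\bg)$. Kim, Musso and Wei \cite[Theorem 1.1]{KMW3} proved compactness when $\sigma\equiv0$, $\pi$ vanishes nowhere, and $n\ge7,6,5,4$ for $\ga$ in
\[\big(0,\sqrt{1/19}\big],\quad\big(\sqrt{1/19},1/2\big],\quad\big(1/2,\sqrt{5/11}\big],\quad\big(\sqrt{5/11},1\big),\]
respectively. In \cite[Remark 1.2]{KMW4} they predicted that $n\ge4$ suffices for every $\ga$. In the other direction, they constructed umbilic non-compact examples for $n\ge24$ or $n\ge25$, depending on $\ga$ \cite{KMW1}. They asked in \cite[Remark 1.2]{KMW3} whether these dimensions are optimal.

\medskip
Our first theorem confirms the prediction and goes below dimension four. It also allows $\sigma\ne0$.

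\begin{thm}\label{thm_cpt}
Let $\ga\in(0,1)$ and $n\ge2+2\ga$; that is, $n\ge4$, or $n=3$ and $\ga\le1/2$. Then the number $\theta=\theta(n,\ga)$ defined in \eqref{eq_theta} is positive. Suppose that $(X,g^+)$ is admissible and that
\[\mfa:=\sigma+\theta\|\pi\|^2>0\quad\text{on }M,\]
which is the case if $\sigma\equiv0$ and $\pi$ vanishes nowhere. Then for every $\vep_0>0$ and $l\in\mathbb N$ there is $C>1$ such that
\[C^{-1}\le u\le C\quad\text{and}\quad\|u\|_{C^l(M)}\le C\]
for all solutions $u\in H^\ga(M)$ of \eqref{eq_Y} with $1+\vep_0\le p\le p_*$.
\end{thm}

In the remaining dimensions, no condition on the Taylor series of $\bg$ along $M$ implies compactness. A solution $u$ is called \emph{nondegenerate} if $P^\ga_{\bh}-pu^{p-1}$ is injective.

\begin{thm}\label{thm_non}
Let $\ga\in(0,1)$ and $n\ge2$, and let $(X,g^+)$ be admissible with $M$ connected. Suppose that either
\begin{enumerate}
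\item[(a)] $n<2+2\ga$, or
\item[(b)] $g^+=t^{-2}(dt^2+|dx|^2)$ in some coordinates $(x,t)$ on $\ox$ near a point $y_0\in M$.
\end{enumerate}
Then there is an admissible metric $\tilde g^+$ on $X$ such that $\rho^2(\tilde g^+-g^+)$ is smooth on $\ox$ and vanishes to infinite order on $M$, and the equation $P^\ga[\tilde g^+,\bh]u=u^{p_*}$ has nondegenerate positive solutions $u_j$ with $\max_Mu_j\to\infty$.
\end{thm}

\begin{cor}\label{cor_sharp}
Let $\ga\in(0,1)$ and $n\ge2$. The solution set of \eqref{eq_Y} with $p=p_*$ is compact in $C^2(M)$ for every admissible $(X^{n+1},g^+)$ with $\sigma\equiv0$ and nowhere vanishing $\pi$ if and only if $n\ge2+2\ga$.
\end{cor}

\begin{rmk}
(1) Theorem \ref{thm_non} (b) applies to the Poincar\'e ball. The resulting manifold is not the ball, on which all solutions are degenerate. So the hypothesis on $\pi$ cannot be dropped in any dimension, and the dimensions in \cite{KMW1} are not optimal among admissible manifolds with $\sigma\equiv0$.

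\smallskip\noindent(2) Our construction does not keep the scalar curvature constant in the interior. It is therefore consistent with \cite{GKMW2}, and it says nothing about Poincar\'e--Einstein manifolds. We do not claim that the constant $\theta$ is optimal.

\smallskip\noindent(3) The eigenvalue condition in \eqref{eq_pos} is that of \cite{GQ,KMW2}. The arXiv version of \cite{KMW3}, whose numbering we follow, prints $(n-1)^2/4$ in place of $n^2/4$. We read this as a misprint, since the positive extensions used there exist only if $\lambda_1\ge n^2/4-\ga^2$.
\end{rmk}

Theorem \ref{thm_cpt} is a consequence of the following local statement.

\begin{thm}[Vanishing theorem]\label{thm_van}
Let $n\ge2+2\ga$ and let $(X,g^+)$ be admissible. Suppose that $u_m$ solves \eqref{eq_Y} with $p=p_m\in[1+\vep_0,p_*]$, and that $u_m(y_m)\to\infty$ for some points $y_m\to y_0$. Then $\mfa(y_0)\le0$. In particular, $\pi(y_0)=0$ if $\sigma(y_0)\ge0$.
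\end{thm}

The same computation extends the existence theorem for non-umbilic conformal infinities in \cite{KMW2} to the new range.

\begin{thm}\label{thm_ex}
Let $n\ge2+2\ga$ and let $(X,g^+)$ be admissible. If $\mfa>0$ at some point, then $\Lambda^\ga(M,[\bh])<\Lambda^\ga(\ms^n)$, and the infimum in \eqref{eq_pos} is attained.
\end{thm}

We treat \eqref{eq_Y} as an integral equation, as Jin, Li and Xiong \cite{JLX} and Li and Xiong \cite{LX} did for related problems. The proofs have three main features.
\begin{itemize}
\item[-] The proof in \cite{KMW3} discards the contribution of the first correction to the bubble, which has a favorable sign. For the boundary Yamabe problem, Marques \cite{Ma} and Kim, Musso and Wei \cite{KMW4} showed that this contribution is decisive in low dimensions. We observe that a large part of it is contained in the symbol of $(P^\ga_{\bh})^{-1}$. That part can be estimated by a one-dimensional variational problem, and it suffices.
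\item[-] We need no theory of isolated simple blow-up points. We follow one well-chosen bubble up to its radius of influence, a notion used by Druet \cite{Dr2}. The rest of the solution enters Pohozaev's identity with a good sign. This also covers the endpoint $n=2+2\ga$.
\item[-] For $n<2+2\ga$ the mass of the Green's function dominates the local geometry, as in the three-dimensional Brezis--Nirenberg problem \cite{Dr1}. As in \cite{BeM,Br}, we superpose perturbations at smaller and smaller scales. To obtain a smooth limit, each step also increases the order to which the mass vanishes at a fixed point.
\end{itemize}

Section \ref{sec_pre} collects the tools. Sections \ref{sec_blow} and \ref{sec_lin} contain the blow-up analysis, and Section \ref{sec_main} proves Theorems \ref{thm_cpt}, \ref{thm_van} and \ref{thm_ex}. Section \ref{sec_non} proves Theorem \ref{thm_non} and Corollary \ref{cor_sharp}. The Green's function is expanded in Appendix \ref{app_G}, and the positivity of $\theta$ is proved in Appendix \ref{app_B}.

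\medskip\noindent\textbf{Notations.}

\noindent- We set $a=1-2\ga$, $q'=q/(q-1)$, $\jx=(1+|x|^2)^{1/2}$ and $(f_1,f_2)=\int f_1f_2$. The ball of radius $R$ about $0\in\mr^n$ is $B_R$. Repeated indices are summed.

\noindent- $d$ is the Riemannian distance. If $M$ is disconnected, we put its components at a fixed large distance from each other.

\noindent- A kernel and its integral operator are denoted by the same letter, and $z=x-y$. The symbol $\mco_\beta$ stands for any kernel bounded in absolute value by $C(|x|+|y|)^\beta|z|^{-\nu}$.

\noindent- On kernels we use $\mcy_0=x\cdot\nabla_x+y\cdot\nabla_y+\nu$ and $\mcy_i=\pa_{x_i}+\pa_{y_i}$ for $1\le i\le n$.

\section{Preliminaries}\label{sec_pre}
\subsection{Geometric background}
Near $M$ write $t=\rho$ and $\bg=dt^2+h_t$, and set $J=(\det h_t/\det h_0)^{1/2}$. Then
\[R[g^+]+n(n+1)=t^2R[\bg]+2nt\,\pa_t\log J,\qquad R[\bg]=R[h_t]-2\pa_t^2\log J-(\pa_t\log J)^2-\tfrac14|\pa_th_t|^2.\]
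Hence \eqref{eq_R} says that $\pa_t\log J=t\omega$ with $\omega$ smooth. Writing $h_t^{ij}=h_0^{ij}+2t\pi^{ij}+t^2\Upsilon^{ij}+O(t^3)$ and $\omega_0=\omega|_M$, we get
\begin{equation}\label{eq_om}
\tr\pi=0,\qquad\omega_0=\frac{\sigma+\|\pi\|^2-R[h_0]}{2(n-1)},\qquad\tr\Upsilon=2\|\pi\|^2-\omega_0.
\end{equation}
This holds for every representative of $[\bh]$. Both $\sigma$ and $\|\pi\|^2$ have conformal weight $-2$.

The operator $\mcd=\rho^{-2-\nu/2}(-\Delta_{g^+}-\frac{n^2}4+\ga^2)\rho^{\nu/2}$ has the form $-\rho^{-a}\operatorname{div}_{\bg}(\rho^a\nabla\,\cdot\,)+A$ with $A\in C^\infty(\ox)$. Near $M$,
\begin{equation}\label{eq_D}
\mcd=-\pa_t^2-\frac at\pa_t-\Delta_{h_t}-\omega\Big(t\pa_t+\frac\nu2\Big).
\end{equation}
With $\kappa=2^{2\ga-1}\Gamma(\ga)/\Gamma(1-\ga)$, let
\[\mcq(U)=\kappa\int_X\rho^a\big(|\nabla U|_{\bg}^2+AU^2\big)dv_{\bg},\qquad U\in\mch=W^{1,2}(X;\rho^a).\]
We recall the extension theorem \cite{CG,GQ,Cs}. Under the eigenvalue condition in \eqref{eq_pos}, each $u\in H^\ga(M)$ has a unique extension $U\in\mch$ with $\mcd U=0$. It minimizes $\mcq$ among all extensions, and
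\[P^\ga_{\bh}u=-\kappa\lim_{t\to0}t^a\pa_tU,\qquad(P^\ga_{\bh}u,u)=\mcq(U).\]
If $u$ is smooth, then $U\in C^\infty(\ox)+\rho^{2\ga}C^\infty(\ox)$. On functions with zero trace, $\mcq(U)/\kappa$ is the quadratic form of $-\Delta_{g^+}-\frac{n^2}4+\ga^2$ at $\rho^{\nu/2}U$. By Hardy's inequality and the compactness of $\mch\subset L^2(X;\rho^a)$, condition \eqref{eq_pos} is therefore equivalent to the coercivity of $\mcq$ on $\mch$.

For each $y_*\in M$ choose $h=\phi^{4/\nu}\bh$ with $\phi(y_*)=1$, $d\phi(y_*)=0$ and $\operatorname{Ric}[h](y_*)=0$. This is a condition on the Hessian of $\phi$ at $y_*$ only. In $h$-normal coordinates, $\det h=1+O(|x|^3)$. Replacing $x_1$ by $\int_0^{x_1}\sqrt{\det h}\,dx_1$, we obtain coordinates on a ball $B_{4r_1}$ in which
\begin{equation}\label{eq_chart}
\det h=1,\qquad h^{ij}=\delta_{ij}+\tfrac13R_{ikjl}x_kx_l+O(|x|^3).
\end{equation}
We call $h$ and these coordinates an \emph{adapted chart} at $y_*$. The radius $r_1$ is independent of $y_*$, and locally the charts are chosen to depend smoothly on $y_*$. In case (b) of Theorem \ref{thm_non} we take $\bh=|dx|^2$ near $y_0$, and the adapted charts near $y_0$ are translations with $\phi=1$.

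\subsection{Bubbles}
Let $G_0=c_0|z|^{-\nu}$ be the kernel of $(-\Delta)^{-\ga}$. Let $w$ be the positive multiple of $\jx^{-\nu}$ with $w=G_0w^{p_*}$. Set
\[V=p_*w^{p_*-1},\qquad Z_0=x\cdot\nabla w+\tfrac\nu2w,\qquad Z_i=\pa_iw.\]
Fix a nonzero $\chi_0\in C_c^\infty(\mr^n)$ with $\chi_0\ge0$ and put $\zeta_j=\chi_0Z_j$. The matrix $((\zeta_i,Z_j))_{0\le i,j\le n}$ is invertible. We use two known facts.

\begin{lemma}\label{lem_w}
\textnormal{(1) \cite{CLO,Li}} If $1<p\le p_*$ and $v=G_0v^p$ for a positive continuous function $v$ on $\mr^n$, then $p=p_*$ and $\lambda^{\nu/2}v(\xi+\lambda\,\cdot)=w$ for some $\lambda>0$ and $\xi\in\mr^n$.

\noindent\textnormal{(2) \cite{DDS}} The operator $T\psi=G_0(V\psi)$ is compact and self-adjoint on $L^2(Vdx)$. Its largest eigenvalue is $p_*$, with eigenspace $\mr w$. The next one is $1$, with eigenspace spanned by $Z_0,\dots,Z_n$.
\end{lemma}

Splitting the integrals according to the sizes of $|y|$ and $|z|$ gives the elementary bounds
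\begin{align}
|G_0f|&\le C\jx^{2\ga-\beta}&&\text{if }|f|\le\jx^{-\beta},\quad2\ga<\beta<n,\label{eq_E1}\\
|\mco_\beta f|&\le C\jx^{\beta-\nu},\quad|(\mco_\beta f,f)|\le C&&\text{if }|f|\le\jx^{-n-\ga},\quad0\le\beta<\nu+\ga.\label{eq_E2}
\end{align}

\subsection{The Green's function}
Let $(X,g^+)$ be admissible and let $G$ be the symmetric kernel of $(P^\ga_{\bh})^{-1}$. For $h=\phi^{4/\nu}\bh$, the corresponding kernel is $G_h=\phi(x)^{-1}G(x,y)\phi(y)^{-1}$. Let $\mcg(\cdot\,;y)$ be the extension of $G(\cdot,y)$ to $X$. For a trace-free symmetric matrix $S$ put
\[\Pi[S]=c_1S_{ij}z_iz_j|z|^{-\nu-1},\]
where $c_1=c_1(n,\ga)$ is fixed in Appendix \ref{app_G}. Averaging over $O(n)$ shows that
\begin{equation}\label{eq_rad}
(\Pi[S]f,f)=0\quad\text{for radial }f.
\end{equation}
The next proposition is proved in Appendix \ref{app_G}. In it, $\tau\in(0,\ga)$ and $c_2>0$ depend only on $n$ and $\ga$, and the estimates are locally uniform in $y_*$.

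\begin{prop}\label{prop_G}
\textnormal{(1)} $G$ is the kernel of a classical pseudo-differential operator of order $-2\ga$. For every smooth vector field $Y$,
\begin{equation}\label{eq_Gb}
C^{-1}d^{-\nu}\le G\le Cd^{-\nu},\qquad|\nabla_xG|\le Cd^{-\nu-1},\qquad|(Y_x+Y_y)G|\le C_Yd^{-\nu}.
\end{equation}

\noindent\textnormal{(2)} Let $\nu\ge2$. In an adapted chart at $y_*$, we have $G_h=G_0+G_1+G_2+\mcr$ with $G_1=\Pi[\pi(y_*)]$, and the following hold.
\begin{itemize}
\item[-] If $\nu>2$, then $G_2=\mco_2$ is homogeneous of degree $2-\nu$ in $(x,y)$, and its average over $O(n)$ is $c_2\mfa(y_*)|z|^{2-\nu}$. Both $\mcr$ and $\mcy_0\mcr$ are $\mco_{2+\tau}$.
\item[-] If $\nu=2$, then $G_2=c_2\mfa(y_*)\log(1/|z|)$. Both $\mcr$ and $\mcy_0\mcr$ are $\mco_2$.
\end{itemize}

\noindent\textnormal{(3)} Assume \textnormal{(a)}, with any $y_0\in M$, or \textnormal{(b)} of Theorem \ref{thm_non}. There is a smooth function $\mfm$ near $y_0$, the \emph{mass}, such that in an adapted chart at any $y_*$ near $y_0$
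\begin{equation}\label{eq_YG}
\mcy_jG_h=\Pi[S_j]+\mfm_j+\mco_{\nu+\tau}\quad(0\le j\le n),\qquad\mfm_0=\nu\mfm(y_*),\quad\mfm_i=\pa_i\mfm(y_*),
\end{equation}
with trace-free matrices $S_j$. For some $\beta$ with $\nu/2<\beta<\min\{\nu,\nu/2+2\ga\}$, the kernels $G_h-G_0$ and $\mcy_jG_h$ are $\mco_\beta$. If $G$ changes by a smooth kernel, then $\mfm$ changes by the restriction of that kernel to the diagonal.

\noindent\textnormal{(4)} $\mcg$ is smooth on $X\times M$. In coordinates with $\bh_{ij}(0)=\delta_{ij}$,
\[r^\nu\mcg(rx,rt;ry)\to\Gamma_y(x,t):=c_0(|x-y|^2+t^2)^{-\nu/2}\quad\text{in }C^\infty_{\rm loc}(\mr^{n+1}_+\times\mr^n)\text{ as }r\to0.\]
\end{prop}

By the usual Brezis--Kato argument and a bootstrap, $H^\ga$-solutions of \eqref{eq_Y} are smooth. They satisfy $u=Gu^p$.

\subsection{Pohozaev's identity}
For a vector field $Y$ let $L_Y=Y+q^{-1}\operatorname{div}Y$. In an adapted chart, $L_Y^x+L_Y^y$ equals $\mcy_0$ for $Y=x\cdot\nabla$, and $\mcy_i$ for $Y=\pa_i$.

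\begin{lemma}\label{lem_P}
Let $\Omega$ be $M$ or a coordinate ball. Let $K$ be a symmetric kernel, smooth off the diagonal, which satisfies the upper bounds in \eqref{eq_Gb}. If $f\in C^1(\overline\Omega)$ is extended by zero and $Kf\in W^{1,1}(\Omega)$, then
\[2\int_\Omega f\,L_Y(Kf)=\big([(L_Y^x+L_Y^y)K]f,f\big).\]
\end{lemma}
\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ near $0$. For the smooth kernel $K_s=(1-\chi(d/s))K$, the identity follows from symmetry. Now let $s\to0$. The right-hand side converges by dominated convergence, because $(Y_x+Y_y)d=O(d)$. On the left, integrate by parts, use that $K_sf\to Kf$ uniformly, and integrate back.
\end{proof}

\section{Basic properties of blow-up points}\label{sec_blow}
In this section and the next we assume the hypotheses of Theorem \ref{thm_van}, so $\nu\ge2$. We suppose, for a contradiction, that $\mfa(y_0)>0$. Fix a small $r_0<\min\{1,r_1\}$ such that $\mfa\ge\mfa(y_0)/2$ on $B(y_0,r_0)$. We pass to subsequences freely and mostly omit the index $m$. Put
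\[\delta=p_*-p,\qquad k=\frac{2\ga}{p-1},\qquad\alpha=\max\Big\{3\nu,\frac{2\ga}{\vep_0}\Big\}.\]

Given an adapted chart at $y_*$ and $\ep>0$, let $M_\ep=(M,\ep^{-2}h)$. After dilating the coordinates, $M_\ep$ contains $B_{4r_1/\ep}$, on which its volume is Lebesgue measure. The \emph{rescaling of $u$ at $(y_*,\ep)$} is $v=\ep^k\phi^{-1-\delta/(p+1)}u$. By conformal covariance,
\begin{equation}\label{eq_v}
v=Kv^p\quad\text{on }M_\ep,\qquad K(x,y)=\ep^\nu(\phi(x)\phi(y))^{-\delta/(p+1)}G_h(x,y).
\end{equation}
The first two bounds in \eqref{eq_Gb} hold for $K$ on $M_\ep$, uniformly in $\ep$. Since $\phi=1+O(\ep^2|x|^2)$ in the dilated coordinates, Proposition \ref{prop_G} (2) gives
\begin{equation}\label{eq_K}
K=G_0+\ep\mco_1,\qquad K=G_0+\ep G_1+\ep^{3/2}\mco_{3/2},
\end{equation}
and
\begin{equation}\label{eq_YK}
\mcy_0K=\ep G_1+\begin{cases}2\ep^2G_2+\delta\ep^2\mco_2+\ep^{2+\tau}\mco_{2+\tau}&\text{if }\nu>2,\\[2pt]
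2c_2\mfa(y_*)\ep^2\log\frac1{\ep|z|}+\ep^2\mco_2&\text{if }\nu=2.\end{cases}
\end{equation}

\begin{lemma}\label{lem_sel}
Let $0<r\le r_0$ and $D(y)=r-d(y,y_0)$. Along a subsequence, $p_m\to p_*$, and there are $x_m\in B(y_0,r)$ and $\ep_m\to0$ such that the rescalings $v_m$ at $(x_m,\ep_m)$ and the numbers $D_m=D(x_m)$ satisfy:
\begin{enumerate}
\item $D_m/\ep_m\to\infty$, and $v_m\le C$ on $B_{D_m/(4\ep_m)}$;
\item $v_m\to w$ locally uniformly, and $(v_m-w,\zeta_j)=0$ for $0\le j\le n$;
\item $D_m^\alpha\ep_m^{-k}\ge C^{-1}\max_{B(y_0,r)}D^\alpha u_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat x$ maximize $D^\alpha u$ on $B(y_0,r)$, and put $\hat\ep=u(\hat x)^{-1/k}$. The maximum tends to infinity and $k\le\alpha$, so $D(\hat x)/\hat\ep\to\infty$. Moreover $u\le2^\alpha u(\hat x)$ on $B(\hat x,D(\hat x)/2)$. Hence the rescalings $\hat v$ at $(\hat x,\hat\ep)$ are locally uniformly bounded, and $\hat v(0)=1$.

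For fixed $L$, the functions $K(\hat v^p1_{B_L})$ are equicontinuous. By \eqref{eq_Gb}, the gradient of $\hat v-K(\hat v^p1_{B_L})$ is at most $C\hat v(0)/L$ on $B_{L/2}$. So a subsequence converges locally uniformly to a function $v_\infty$ with $v_\infty(0)=1$ and $v_\infty=G_0v_\infty^{p_\infty}+c$, where $c\ge0$ is a constant. If $c>0$, the integral would diverge. Thus $c=0$. By Lemma \ref{lem_w} (1), $p_\infty=p_*$ and $\lambda_0^{\nu/2}v_\infty(\xi_0+\lambda_0\,\cdot)=w$ for some $(\lambda_0,\xi_0)$.

Let $v^{\lambda,\xi}$ be the rescaling whose center has coordinates $\hat\ep\xi$ and whose scale is $\lambda\hat\ep$. It converges to $\lambda^{\nu/2}v_\infty(\xi+\lambda x)$ locally uniformly in $(\lambda,\xi,x)$. So the continuous maps $(\lambda,\xi)\mapsto((v^{\lambda,\xi}-w,\zeta_j))_j$ converge locally uniformly to a map with a nondegenerate zero at $(\lambda_0,\xi_0)$. By degree theory they have zeros tending to $(\lambda_0,\xi_0)$. These zeros define $(x_m,\ep_m)$, and (1)--(3) follow.
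\end{proof}

From now on $(x_m,\ep,v)$ are given by the lemma with $r=r_0$. Define
\[R=\sup\{R'\le r_1/\ep:\ v\le2w\text{ on }B_{R'}\},\qquad f=v^p1_{B_{R/2}},\qquad H=v-Kf>0.\]
Then $R\to\infty$. For large $m$ we have $v^p\le C\jx^{-n-\ga}$ on $B_R$. The function $H$ is the potential of $v^p$ restricted to $M_\ep\setminus B_{R/2}$.

\begin{lemma}\label{lem_H}
We have $H\le CR^{-\nu}$ on $B_R$. On $B_{R/4}$, we have $H\ge C^{-1}H(0)$ and $|\nabla H|\le CR^{-\nu-1}$. Finally, $\int_{B_{R/2}}|\nabla H|\le CR^{n-\nu-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq_Gb}, all values of $H$ on $\overline{B_{R/4}}$ are comparable, and $|\nabla H|\le CH/R$ there. On $B_R\setminus B_{R/4}$ we have $H\le v\le2w$. This proves the pointwise claims. On $B_{R/2}$,
\[|\nabla H(x)|\le CR^{-\nu-1}+CR^{-n-\ga}\int_{B_R\setminus B_{R/2}}|x-y|^{-\nu-1}dy.\]
Since $\nu<n$, the integral of $|x-y|^{-\nu-1}$ over $B_{R/2}\times(B_R\setminus B_{R/2})$ is finite. By scaling it equals $CR^{2n-\nu-1}$, which gives the last claim.
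\end{proof}

\section{Linear theory and refined blow-up analysis}\label{sec_lin}
Let $\ell=1$ if $\nu>2$, and $\ell=\log(1/\ep)$ if $\nu=2$. Put $f_0=w^p1_{B_{R/2}}$ and write $f-f_0=b\,(v-w)$, with $b=0$ outside $B_{R/2}$. Then $0\le b\le C\jx^{-3\ga}$, and $b\to V$ locally uniformly. On $B_{R/2}$,
\begin{equation}\label{eq_lin}
v-w=G_0\big(b(v-w)\big)+(K-G_0)f+e,\qquad e=H+G_0(f_0-w^{p_*}).
\end{equation}
By \eqref{eq_E2}, \eqref{eq_K} and Lemma \ref{lem_H},
\begin{equation}\label{eq_e}
|(K-G_0)f|\le C\ep\jx^{1-\nu},\qquad|e|\le C(\delta+R^{1-\nu})\jx^{-1}\quad\text{on }B_{R/2}.
\end{equation}

We will use the following observation twice. Suppose that $|\psi|\le C\jx^{-1}$ and $|\psi-T\psi|\le C\jx^{1-\nu}$ on $\mr^n$. Iterating \eqref{eq_E1} gives $|\psi|\le C\jx^{1-\nu}$. Then $V\psi^2\le C\jx^{2-2n}$, so $\psi\in L^2(Vdx)$ because $n\ge3$.

\begin{lemma}\label{lem_lin}
On $B_{R/2}$ we have $|v-w|\le C(\ep+\delta+R^{1-\nu})\jx^{-1}$.
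\end{lemma}
\begin{proof}
Let $\Theta=\sup_{B_{R/2}}\jx|v-w|$, and suppose that $\ep+\delta+R^{1-\nu}=o(\Theta)$. Put $\psi_m=(v-w)/\Theta$. By \eqref{eq_lin}, \eqref{eq_e} and \eqref{eq_E1},
\[\psi_m=G_0(b\psi_m)+o(1)\jx^{-1},\qquad|G_0(b\psi_m)|\le C\jx^{-1-\ga}.\]
Hence the supremum defining $\Theta$ is attained in a fixed ball. The functions $G_0(b\psi_m)$ are equicontinuous, so a subsequence of $\psi_m$ converges locally uniformly to some $\psi\ne0$. The limit satisfies $\psi=T\psi$, $|\psi|\le\jx^{-1}$ and $(\psi,\zeta_j)=0$ for all $j$. This contradicts Lemma \ref{lem_w} (2).
\end{proof}

\begin{lemma}\label{lem_first}
We have $\ep(G_1f,f)\ge-o(\ep^2\ell+\delta+R^{-\nu})$.
\end{lemma}
\begin{proof}
By \eqref{eq_rad}, $(G_1f,f)=(G_1(f+f_0),b(v-w))$. By \eqref{eq_E2} and Lemma \ref{lem_lin}, the integrand is bounded by $C(\ep+\delta+R^{1-\nu})\jx^{-n-\ga}$. It suffices to treat two cases.

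\smallskip\noindent\textsc{Case 1:} $\ep\le C(\delta+R^{1-\nu})$. Then $\ep|(G_1f,f)|\le C\ep\delta+C\ep R^{1-\nu}$, and
\[\ep R^{1-\nu}=\ell^{-1/2}R^{1-\nu/2}\,(\ep^2\ell R^{-\nu})^{1/2}=o(\ep^2\ell+R^{-\nu}).\]

\noindent\textsc{Case 2:} $\delta+R^{1-\nu}=o(\ep)$. We may assume that $\pi(x_m)\to\pi_\infty$. Put $F=\Pi[\pi_\infty]w^{p_*}$. By \eqref{eq_K}, \eqref{eq_lin} and \eqref{eq_e}, a subsequence of $(v-w)/\ep$ converges locally uniformly to a solution of $\psi-T\psi=F$. By the observation above, $\psi\in L^2(Vdx)$. Dominated convergence gives
\[\ep^{-1}(G_1f,f)\to2\int V\psi F=2\int V\psi\,(\psi-T\psi).\]
Testing the equation with $Vw$ and using \eqref{eq_rad}, we get $(1-p_*)\int V\psi w=\int VwF=0$. So the limit is nonnegative by Lemma \ref{lem_w} (2).
\end{proof}

\begin{prop}\label{prop_key}
We have $\delta+\ep^2\ell+H(0)=o(R^{-\nu})$.
\end{prop}
\begin{proof}
Let $L=x\cdot\nabla+\nu/2$. Integration by parts gives
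\[2\int_{B_{R/2}}v^pLv=-\frac{\nu\delta}{p+1}\int_{B_{R/2}}v^{p+1}+\frac R{p+1}\int_{\pa B_{R/2}}v^{p+1}.\]
The boundary term is $O(R^{-\nu-\ga})$. By Lemma \ref{lem_H}, so is $\int f\,x\cdot\nabla H$. Inserting $v=Kf+H$ on the left and applying Lemma \ref{lem_P}, we obtain
\begin{equation}\label{eq_Poh}
\frac{\nu\delta}{p+1}\int_{B_{R/2}}v^{p+1}+\big((\mcy_0K)f,f\big)+\nu\int fH=O(R^{-\nu-\ga}).
\end{equation}
The first term is at least $C^{-1}\delta$, and the third is at least $C^{-1}H(0)$. By \eqref{eq_YK}, \eqref{eq_E2}, dominated convergence and the radial symmetry of $w$, the second term equals
\[\ep(G_1f,f)+2c_2\,\ep^2\ell\Big[\mfa(x_m)\iint|x-y|^{2-\nu}w^{p_*}(x)w^{p_*}(y)\,dx\,dy+o(1)\Big].\]
Since $\mfa(x_m)\ge\mfa(y_0)/2>0$, the claim follows from Lemma \ref{lem_first}.
\end{proof}

\section{Proof of the compactness theorems}\label{sec_main}
\begin{proof}[Proof of Theorem \ref{thm_van}]
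We derive a contradiction from Proposition \ref{prop_key}.

\smallskip\noindent\textsc{Step 1 ($v$ is bounded on $B_{2R}$).} The proposition gives $(\ep R)^\nu=o(\ep^{\nu-2})$, so $\ep R\to0$. By the definition of $R$, there is a point $\bar x$ with
\begin{equation}\label{eq_touch}
|\bar x|=R,\qquad v(\bar x)=2w(\bar x).
\end{equation}
Apply Lemma \ref{lem_sel} once more, with $r=r_0/2$, to get points $x_m'\in B(y_0,r_0/2)$ and scales $\ep'$. By \eqref{eq_Gb} and \eqref{eq_touch},
\[(\ep')^{\nu-k}\le C\int_Mu^p\le C\min_Mu\le C\ep^{-k}R^{-\nu}.\]
Lemma \ref{lem_sel} (3) for $r=r_0$, tested at $x_m'$, gives $(\ep/\ep')^k\le CD_m^\alpha$. Since $k\to\nu/2$ and $\alpha\ge3\nu$,
\[(\ep R)^\nu\le C(\ep/\ep')^{\nu-k}\le CD_m^{2\nu}.\]
Therefore $\ep R/D_m\le C(\ep R)^{1/2}\to0$. By Lemma \ref{lem_sel} (1), $v\le C$ on $B_{2R}$.

\smallskip\noindent\textsc{Step 2 ($H$ is small at $\bar x$).} The ball $B(\bar x,R/2)$ is disjoint from $B_{R/2}$. Hence
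\[\mu:=\int_{B(\bar x,R/2)}v^p\le CR^\nu H(0)\to0.\]
For $x\in B(\bar x,R/4)$ put $s(x)=R/4-|x-\bar x|$ and $N(x)=\sup_{B(x,s(x)/2)}v$. We split the integral defining $H(x)$ into three parts. The part outside $B(\bar x,R/2)$ is at most $CH(0)$. The part over $B(\bar x,R/2)\setminus B(x,s/2)$ is at most $C\mu s^{-\nu}$. For the last part we use the inequality $|G_0F|\le C\|F\|_\infty^{\nu/n}\|F\|_1^{2\ga/n}$, which bounds it by $CN^{p\nu/n}\mu^{2\ga/n}$. Here $p\nu>n$, and $N\le C$ by Step 1. Thus
\begin{equation}\label{eq_Hs}
H(x)\le o(1)\big(s(x)^{-\nu}+N(x)\big)\quad\text{uniformly on }B(\bar x,R/4).
\end{equation}
On this ball $Kf\le CR^{-\nu}$. So $\Sigma=\max s^\nu v$ satisfies $\Sigma\le C+o(1)(1+2^\nu\Sigma)$, and $\Sigma$ is bounded. Now \eqref{eq_Hs} gives $H(\bar x)=o(R^{-\nu})$.

\smallskip\noindent\textsc{Step 3 (Conclusion).} By \eqref{eq_K}, $K=(1+O(\ep R))G_0$ on $\overline{B_R}\times\overline{B_R}$. Dominated convergence yields
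\[R^\nu Kf(\bar x)\to c_0\int w^{p_*}=\lim_{|x|\to\infty}|x|^\nu w(x).\]
With Step 2 this gives $v(\bar x)=(1+o(1))w(\bar x)$, contradicting \eqref{eq_touch}. Hence $\mfa(y_0)\le0$. The last assertion follows from $\theta>0$, which is Proposition \ref{prop_theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cpt}]
Theorem \ref{thm_van} gives $u\le C$, and then $u=Gu^p$ gives a uniform H\"older bound. From $\max u\le C(\max u)^p$ and $p\ge1+\vep_0$ we get $\max u\ge C^{-1}$. Hence $\int u^p\ge C^{-1}$, and $\min u\ge C^{-1}$ by \eqref{eq_Gb}. The $C^l$-bounds follow by iteration, since $G$ gains $2\ga$ derivatives in the H\"older--Zygmund scale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ex}]
Take $K$ as in \eqref{eq_v} with $\delta=0$, centered at a point where $\mfa>0$. Let $f=w^{p_*}1_{B_{r_1/\ep}}$. Then $(G_0f,f)=\int w^q+O(\ep^n)$, and $n\ge3$. By Proposition \ref{prop_G} (2), \eqref{eq_E2} and \eqref{eq_rad},
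\[(Kf,f)\ge\int w^q+C^{-1}\ep^2\ell\quad\text{for small }\ep.\]
By duality, $\Lambda^\ga(M,[\bh])(Kf,f)\le\|f\|_{q'}^2\le(\int w^q)^{2/q'}$. Hence $\Lambda^\ga(M,[\bh])<(\int w^q)^{1-2/q}=\Lambda^\ga(\ms^n)$. By \cite{GQ}, this strict inequality implies that the infimum is attained.
\end{proof}

\section{Proof of the non-compactness theorem}\label{sec_non}
In this section $p=p_*$ and the hypotheses of Theorem \ref{thm_non} hold. In case (a), $y_0$ is any point of $M$. We fix coordinates on $M$ centered at $y_0$ with $\bh_{ij}(0)=\delta_{ij}$.

\subsection{Variation of the mass}
Let $\mcm$ be the set of admissible metrics which agree with $g^+$ outside a compact subset of $X$ and have the same volume form $d\mu$. We keep $\rho$ fixed and indicate the metric by a subscript. For $g,g'\in\mcm$ and $\mathsf T=(g')^{-1}-g^{-1}$,
\begin{equation}\label{eq_dQ}
\mcq_{g'}(U)-\mcq_g(U)=\kappa\int_X\mathsf T\big(d(\rho^{\nu/2}U),d(\rho^{\nu/2}U)\big)d\mu.
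\end{equation}
Put $E_y=\rho^{\nu/2}\mcg_g(\cdot\,;y)$ and $\mathfrak l_y(U)=\kappa\int\mathsf T(dE_y,d(\rho^{\nu/2}U))d\mu$. Let $\Xi_y\in\mch$ solve $\mcq_{g'}(\Xi_y,\cdot)=\mathfrak l_y$. Then $\mcg_{g'}(\cdot\,;y)=\mcg_g(\cdot\,;y)-\Xi_y$. Testing the equation of $\Xi_y$ with $\mcg_{g'}(\cdot\,;x)$ gives
\[G_{g'}(x,y)-G_g(x,y)=-\kappa\int_X\mathsf T(dE_x,dE_y)\,d\mu+\mathfrak l_y(\Xi_x).\]
These identities are justified by first integrating against smooth functions of $x$ and $y$. The right-hand side is smooth on $M\times M$, so
\begin{equation}\label{eq_dm}
\mfm_{g'}(y)=\mfm_g(y)-\kappa\int_X\mathsf T(dE_y,dE_y)\,d\mu+\mathfrak l_y(\Xi_y).
\end{equation}
Let $\mathcal V$ be the space of smooth, compactly supported fields of trace-free symmetric $n\times n$ matrices on $\mr^{n+1}_+$. For $S\in\mathcal V$ define
\[\mcf_S(y)=\int_{\mr^{n+1}_+}t^aS_{ik}\,\pa_i\Gamma_y\,\pa_k\Gamma_y\,dx\,dt.\]

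\begin{lemma}\label{lem_onto}
Any finitely many derivatives of $\mcf_S$ at finitely many points of $\mr^n$ can be prescribed by a choice of $S\in\mathcal V$.
\end{lemma}
\begin{proof}
Otherwise a nonzero distribution $\Psi$ with finite support annihilates every $\mcf_S$. Take $S$ whose only nonzero entries are $S_{12}=S_{21}$. Then $\Psi*F=0$, where $F=(\pa_1\Gamma_0\,\pa_2\Gamma_0)(\cdot,1)$. The function $F$ is nonzero, and it is integrable because $2\nu+2>n$. So the analytic function $\widehat\Psi$ vanishes on a nonempty open set, a contradiction.
\end{proof}

\subsection{Finite-dimensional reduction}
\begin{lemma}\label{lem_red}
Let $g_S\in\mcm$ depend smoothly on a parameter $S$ in a closed finite-dimensional ball, and agree with $g^+$ outside a fixed compact set. Fix $y_*$ near $y_0$. For small $\ep$ there are continuous functions $\Phi_{\ep,j}(S)$, $0\le j\le n$, with the following properties.
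\begin{enumerate}
\item As $\ep\to0$, $\Phi_{\ep,j}(S)$ converges uniformly to the number $\mfm_j$ in \eqref{eq_YG} for $g_S$.
\item If $\Phi_{\ep,j}(S)=0$ for all $j$, then \eqref{eq_Y} for $g_S$ has a solution $u$ with $\int u^p\le o(1)\int u^q$, where $o(1)\to0$ as $\ep\to0$ uniformly in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=\ep^\nu G_h$ on $M_\ep$, for the metric $g_S$ and an adapted chart at $y_*$. All estimates are uniform in $S$, because the Green's functions differ by a kernel which is smooth in $(x,y,S)$. To work in a fixed space, identify $M_\ep\setminus B_{r_1/\ep}$ with an annulus $B_{r_2/\ep}\setminus B_{r_1/\ep}$ by a measure-preserving bijection, and extend $K$ by zero. By the Hardy--Littlewood--Sobolev inequality, $K:L^{q'}(\mr^n)\to L^q(\mr^n)$ is bounded uniformly in $\ep$.

\smallskip\noindent\textsc{Step 1 (The projected equation).} Let $f_0=w^p1_{B_{r_1/\ep}}$. With $\beta$ as in Proposition \ref{prop_G} (3), estimate \eqref{eq_E2} gives $|Kf_0-w|\le C\ep^\beta\jx^{\beta-\nu}$ on $M_\ep$. Since $\nu/2<\beta<\nu/2+2\ga$, it follows that
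\[Kf_0\to w\text{ in }L^q,\qquad\|(Kf_0)^p-f_0\|_{q'}\le C\ep^\beta\|\jx^\beta w^p\|_{q'}\le C\ep^\beta.\]
We solve for $(f,s)\in L^{q'}\times\mr^{n+1}$ the system
\begin{equation}\label{eq_proj}
f=(Kf)_+^p+\sum_{i=0}^ns_i\zeta_i,\qquad(f-f_0,Z_j)=0\quad(0\le j\le n).
\end{equation}
For fixed $L$, we have $1_{B_L}(K-G_0)\to0$ in operator norm. Indeed, the part $|y|\le L'$ of the kernel is $o(1)|z|^{-\nu}$, and the part $|y|>L'\ge2L$ has norm at most $C_L(L')^{-\nu/2}$. Also $p(Kf_0)^{p-1}\to V$ in $L^{n/(2\ga)}$. So the linearization of \eqref{eq_proj} at $(f_0,0)$ converges in norm to
\[(\psi,s)\mapsto\Big(\psi-VG_0\psi-\sum s_i\zeta_i,\ \big((\psi,Z_j)\big)_j\Big).\]
This operator is Fredholm of index zero. If $(\psi,s)$ lies in its kernel, testing with the $Z_j$ gives $s=0$. Then $\psi\in V\operatorname{span}\{Z_j\}$ by Lemma \ref{lem_w} (2), and the constraints give $\psi=0$. Thus the operator is invertible.

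The derivative of $v\mapsto v_+^p$ is uniformly continuous on bounded subsets of $L^q$. The contraction principle therefore gives a solution of \eqref{eq_proj}, continuous in $S$, with $\|f-f_0\|_{q'}\le C\ep^\beta$. It is supported in $M_\ep$. By the usual bootstrap, $v=Kf$ and $f$ belong to $C^1(M_\ep)$.

\smallskip\noindent\textsc{Step 2 (The reduced equations).} Let $Y_0,\dots,Y_n$ be vector fields on $M$ equal to $x\cdot\nabla,\pa_1,\dots,\pa_n$ on $B_{2r_1}$ in the undilated chart. Regard $K^j=\ep^\nu(L_{Y_j}^x+L_{Y_j}^y)G_h$ as a kernel on $M_\ep$, and define
\[\Phi_{\ep,j}(S)=\ep^{-\nu}\Big(\int w^p\Big)^{-2}(K^jf,f).\]
The operators $K^j$ are symmetric, and they are uniformly bounded from $L^{q'}$ to $L^q$ by \eqref{eq_Gb}. Moreover $|K^jf_0|\le C\ep^\beta\jx^{\beta-\nu}$ on $M_\ep$, so $\|K^jf_0\|_q\le C\ep^{\nu/2}$. Using \eqref{eq_YG}, \eqref{eq_rad} and \eqref{eq_E2}, we find
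\[(K^jf,f)=(K^jf_0,f_0)+O(\ep^{\beta+\nu/2})=\ep^\nu\mfm_j\Big(\int w^p\Big)^2+o(\ep^\nu).\]
This proves (1).

Since $v_+^pL_Yv=q^{-1}\operatorname{div}(v_+^qY)$, Lemma \ref{lem_P} and \eqref{eq_proj} give
\[(K^jf,f)=2\sum_is_i(\zeta_i,L_{Y_j}v).\]
As $v\to w$ in $L^q$, we have $(\zeta_i,L_{Y_0}v)\to(\zeta_i,Z_0)$, and $\ep(\zeta_i,L_{Y_j}v)\to(\zeta_i,Z_j)$ for $j\ge1$. So if all $\Phi_{\ep,j}(S)$ vanish, then $s=0$. In that case $v=Kv_+^p$ is positive, and $u=\ep^{-\nu/2}\phi v$ solves \eqref{eq_Y}. Finally, $v\to w$ in $L^q$ implies $\int_Mu^q\to\int w^q$ and $\int_Mu^p\to0$.
\end{proof}

\subsection{The inductive step}
\begin{lemma}\label{lem_add}
Let $j\ge0$ and $\eta>0$, and let $g\in\mcm$ satisfy $\mfm_g=O(|y|^j)$. Then there is $g'\in\mcm$ with $\|\rho^2(g'-g)\|_{C^j(\ox)}<\eta$ and $\mfm_{g'}=O(|y|^{j+1})$, for which \eqref{eq_Y} has a solution satisfying $\int u^q>(j+1)\int u^p$.
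\end{lemma}
\begin{proof}
For a function $F$ on $\mr^n$ let $\mathcal JF=\big((\pa^\alpha F(0))_{|\alpha|\le j},F(e_1),\nabla F(e_1)\big)$. By Lemma \ref{lem_onto}, $S\mapsto\mathcal J\mcf_S$ is an isomorphism on some finite-dimensional subspace $\mathcal V_0\subset\mathcal V$. For small $r$ and $S\in\mathcal V_0$, the support of $S(\cdot/r)$ lies in the region where $g=g^+=t^{-2}(dt^2+h_t)$. Define $g_{r,S}$ by replacing the matrix $h_t^{-1}$ there with
\[h_t^{-1/2}\exp\big(S(x/r,t/r)\big)h_t^{-1/2}.\]
The volume form is unchanged. Only tangential derivatives occur in \eqref{eq_dQ}, so $\mcq$ changes by $O(|S|)$ in norm, uniformly in $r$. In particular $g_{r,S}\in\mcm$ for small $|S|$.

By Proposition \ref{prop_G} (4), $\mathfrak l_{ry}$ and its $y$-derivatives have norm $O(r^{-\nu/2}|S|)$ for $|y|\le2$. The same proposition, \eqref{eq_dm} and the assumption on $\mfm_g$ give
\[\mathcal J\big(r^\nu\mfm_{g_{r,S}}(r\,\cdot)\big)=-\kappa\mathcal J\mcf_S+O(r^{\nu+j})+o(1)|S|+O(|S|^2)\quad\text{as }r\to0.\]
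For small $r$, this map of $S$ has no zero on the boundary of the ball $|S|\le r^{j+\nu/2}$, and its degree on the ball is $\pm1$. On this ball $\|\rho^2(g_{r,S}-g)\|_{C^j}\le Cr^{\nu/2}<\eta$. Fix such an $r$.

Up to an invertible linear map, the last $n+1$ components are the numbers $\mfm_0,\dots,\mfm_n$ at $y_*=re_1$. Replace these numbers by the functions $\Phi_{\ep,0},\dots,\Phi_{\ep,n}$ of Lemma \ref{lem_red}. For small $\ep$ the degree is unchanged, so the new map has a zero $S$. The metric $g'=g_{r,S}$ has the required properties.
\end{proof}

To make this solution survive the later steps, we make it nondegenerate without changing the jet of the mass.

\begin{lemma}\label{lem_nd}
Let $g\in\mcm$ satisfy $\mfm_g=O(|y|^{j+1})$, and let $u$ solve \eqref{eq_Y} for $g$. Then there is $g'\in\mcm$, with $\rho^2(g'-g)$ arbitrarily small in $C^j(\ox)$ and $\mfm_{g'}=O(|y|^{j+1})$, for which $u$ is a nondegenerate solution.
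\end{lemma}
\begin{proof}
The space $\mathcal Z=\ker(P^\ga[g,\bh]-pu^{p-1})$ is finite-dimensional. It suffices to lower its dimension when it contains some $\zeta\ne0$. Let $v$ and $\tilde v$ be $\rho^{\nu/2}$ times the extensions of $u$ and $\zeta$. As $t\to0$, we have $t\pa_tv/v\to\nu/2$ and $t\nabla_xv/v\to0$. So $dv\ne0$ in a thin collar, and the level sets of $v$ near $M$ are graphs over $M$.

Let $\mathcal W$ be the space of smooth $g$-symmetric trace-free endomorphism fields $W$, compactly supported in the open collar, with $W\nabla v=0$. Define $g_W$ by $\nabla_{g_W}=e^W\nabla_g$. The volume form and the gradient of $v$ are unchanged, so $\Delta_{g_W}v=\Delta_gv$. Hence $u$ solves \eqref{eq_Y} for $g_W$ whenever $g_W\in\mcm$. We claim that the functionals
\[\lambda_\alpha(W)=\pa_y^\alpha\Big|_{y=0}\int\langle W\nabla E_y,\nabla E_y\rangle_g\,d\mu\quad(|\alpha|\le j),\qquad\lambda_*(W)=\int\langle W\nabla\tilde v,\nabla\tilde v\rangle_g\,d\mu\]
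are linearly independent on $\mathcal W$.

Project $t\pa_1,\dots,t\pa_n$ to $(\nabla v)^\perp$ and orthonormalize. The resulting frame differs from the original one by $o(1)$ near $y_0$. For $S\in\mathcal V$, let $W_r\in\mathcal W$ have the matrix $S(x/r,t/r)$ in this frame. By Proposition \ref{prop_G} (4),
\[\lambda_\alpha(W_r)=r^{-\nu-|\alpha|}\big(\pa^\alpha\mcf_S(0)+o(1)\big),\qquad\lambda_*(W_r)=O(r^\nu).\]
In a linear relation, consider the terms with the largest $|\alpha|$ and let $r\to0$. Lemma \ref{lem_onto} shows that their coefficients vanish. So it remains to prove $\lambda_*\ne0$.

Suppose $\lambda_*=0$. Since $n\ge2$, $\nabla\tilde v$ must be parallel to $\nabla v$ in the collar. Then $\tilde v/v$ is constant on each level set of $v$ near $M$, because these sets are connected. Letting the level tend to $0$, we see that $\zeta$ is a multiple of $u$. This is impossible, since $(P^\ga[g,\bh]-pu^{p-1})u=(1-p)u^p$. The claim is proved.

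By \eqref{eq_dm} and the inverse function theorem on a finite-dimensional subspace of $\mathcal W$, there is a smooth curve $W(s)$ with
\[W(0)=0,\qquad\lambda_*(W(s))=s,\qquad\mfm_{g_{W(s)}}=O(|y|^{j+1}).\]
The self-adjoint Fredholm operators $\mathsf L_s=P^\ga[g_{W(s)},\bh]-pu^{p-1}:H^\ga\to H^{-\ga}$ depend smoothly on $s$. By \eqref{eq_dQ} and the minimizing property of extensions, $(\mathsf L_0'\zeta,\zeta)=\kappa$.

Suppose that $\dim\ker\mathsf L_s\ge\dim\mathcal Z$ along a sequence of nonzero $s\to0$. Orthonormal bases of these kernels subconverge in $H^\ga$ to a basis of $\mathcal Z$. So there are $\zeta_s\in\ker\mathsf L_s$ with $\zeta_s\to\zeta$. Then $0=s^{-1}((\mathsf L_s-\mathsf L_0)\zeta_s,\zeta)\to\kappa$, which is absurd. Thus the dimension drops for all small $s\ne0$.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm_non}]
Start from $g_0=g^+$ and apply Lemmas \ref{lem_add} and \ref{lem_nd} alternately. We obtain $g_j\in\mcm$ with $\mfm_{g_j}=O(|y|^j)$ such that, for $j\ge1$, the equation $u=G_{g_j}u_+^p$ has a nondegenerate solution with
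\begin{equation}\label{eq_conc}
\int u^q>j\int u^p.
\end{equation}
Moreover $\|\rho^2(g_{j+1}-g_j)\|_{C^j}\le\eta_j$, where $\eta_j\in(0,2^{-j})$ may be chosen as small as we like once $g_j$ is known. In particular we can keep all $\rho^2g_j$ uniformly equivalent to $\bg$.

For $j\ge2$, Taylor's theorem gives $|g_{j+1}-g_j|_{g^+}\le C\eta_j\rho^2$. By \eqref{eq_dQ}, $\|\mcq_{g_{j+1}}-\mcq_{g_j}\|\le C\eta_j$. The Green's operator $L^{q'}\to L^q$ depends continuously on the coercive form. So, by the implicit function theorem in $L^q(M)$, every form in some closed ball about $\mcq_{g_j}$ is coercive and admits a nondegenerate solution satisfying \eqref{eq_conc}. Choose the $\eta_i$ so small that, for each $j\ge2$, all later forms stay in that ball.

The metrics $\rho^2g_j$ converge in $C^\infty(\ox)$ to a metric $\rho^2\tilde g^+$, which agrees with $\bg$ to infinite order on $M$. The geodesic defining function of $\tilde g^+$ is $\rho(1+O(\rho^\infty))$. Hence $P^\ga[\tilde g^+,\bh]$ is the operator associated with the form $\lim\mcq_{g_j}$. Thus $\tilde g^+$ is admissible and has a nondegenerate solution $u_j$ satisfying \eqref{eq_conc} for every $j\ge2$. These solutions are positive by \eqref{eq_Gb}, and \eqref{eq_conc} gives $\max u_j>j$.
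\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sharp}]
By Theorems \ref{thm_cpt} and \ref{thm_non}, it suffices to exhibit one admissible manifold with $M$ connected, $\sigma\equiv0$ and nowhere vanishing $\pi$. The hyperbolic manifold $\mathbb H^{n+1}/\mathbb Z$ has $M=\ms^1\times\ms^{n-1}$ and
\[h_t=(1+t^2/4)^2ds^2+(1-t^2/4)^2g_{\ms^{n-1}},\qquad0\le t<2.\]
Here $\omega<0$ for $t>0$, so $A=-\nu\omega/2>0$. The circle $\{t=2\}$ has codimension $n\ge2$ and produces no boundary term. So $\mcq$ may be computed with the Lipschitz defining function $t$, and it is coercive.

Let $\pi_0=(n-1)ds^2-g_{\ms^{n-1}}$, which is trace-free, and let $\chi$ be a cut-off function equal to $1$ near $t=0$. Replace $h_t$ by $h_t+\chi(t)(\lambda t\pi_0+c\lambda^2t^2h_0)$. Then $\pi=-\lambda\pi_0/2$. By \eqref{eq_om}, $\sigma\equiv0$ for a suitable constant $c=c(n)$. The coefficients of $\mcq$ change by $O(\lambda)$, so the metric is admissible for small $\lambda\ne0$.
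\end{proof}

\appendix
\section{Expansion of the Green's function}\label{app_G}
We prove Proposition \ref{prop_G}. The pseudo-differential nature of $P^\ga$ is well known \cite{JS,GZ}, and expansions of the Green's function by another method appear in \cite{MN}. We construct a parametrix because we need its first three terms.

\subsection{A parametrix}
Let $\mathsf K_\ga$ and $\mathsf I_{-\ga}$ be the modified Bessel functions, and let $\vp$ be the multiple of $t^\ga\mathsf K_\ga(t)$ with $\vp(0)=1$. With $\mcl=-\pa_t^2-\frac at\pa_t+1$, we have $\mcl\vp=0$ and $-\kappa t^a\vp'\to1$ as $t\to0$.

Let $\mathcal S$ be the space of functions $F$ on $(0,\infty)$ such that every $(t\pa_t)^lF$ is bounded and rapidly decreasing at infinity. Variation of constants with $\vp$ and $t^\ga\mathsf I_{-\ga}$ shows that for $F\in\mathcal S$ there is a unique $b\in\mathcal S$ with
\begin{equation}\label{eq_ode}
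\mcl b=F,\quad\lim_{t\to0}t^ab'=0;\qquad\text{moreover}\quad b(0)=\kappa\int_0^\infty t^aF\vp\,dt.
\end{equation}

In local coordinates, expand the coefficients of \eqref{eq_D} in $t$, and count $t$ as having degree $-1$ in $\xi$. The leading part of $e^{-ix\cdot\xi}\mcd e^{ix\cdot\xi}$ is $-\pa_t^2-\frac at\pa_t+|\xi|_h^2$. So \eqref{eq_ode} determines recursively a formal solution of $\mcd(e^{ix\cdot\xi}\sum_jb_j)=0$ such that
\[b_0=|\xi|_h^{-2\ga}\vp(|\xi|_ht),\qquad b_j(x,t/\lambda,\lambda\xi)=\lambda^{-2\ga-j}b_j(x,t,\xi),\]
and $t^a\pa_tb_j\to0$ as $t\to0$ for $j\ge1$. Each $b_j$ is smooth in $x$ and $\xi\ne0$, with values in $\mathcal S$. Let $\chi_1(\xi)$ vanish near $0$ and equal $1$ for large $|\xi|$. Then $\chi_1b_j(\cdot,t,\cdot)$ is a symbol of order $-2\ga-j$, uniformly in $t$. Consider
\begin{equation}\label{eq_par}
(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\chi_1(\xi)\sum_{j\le L}b_j(x,t,\xi)\,d\xi,
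\end{equation}
multiplied by cut-off functions in $x$ and in $t$ which equal $1$ near the points $(y,0)$ under consideration. This kernel solves $\mcd U=0$ with Neumann datum $\delta_y$, up to errors with $l$ bounded derivatives in $(x,y)$. Here $l\to\infty$ as $L\to\infty$.

Remove the errors by solving the coercive problem in $\mch$. The weight $t^a$ does not depend on $x$. So difference quotients show that the derivatives of the correction in $(x,y)$ up to order $l$ lie in $\mch$ near $M$. Since $t^{-a}$ is integrable, $\mch$ controls the $L^2$-norms on all slices $\{t=\text{const}\}$. By Sobolev's inequality on the slices, $\mcg$ differs from \eqref{eq_par} by a function with as many bounded derivatives in $(x,y)$ as we wish.

Rescaling \eqref{eq_par} and using interior elliptic estimates proves (4), since $\Gamma_0$ is the inverse Fourier transform of $|\xi|^{-2\ga}\vp(|\xi|t)$. Setting $t=0$ shows that $G$ is classical, with symbol $\sum b_j(x,0,\xi)$. By the standard description of such kernels \cite[Chapter 7]{Ta}, modulo a smooth function,
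\begin{equation}\label{eq_ker}
G(x,y)\sim\sum_{j\ge0}k_j(x,z),\qquad k_0=c_0|z|_{h(x)}^{-\nu},
\end{equation}
and this expansion may be differentiated. The term $k_j$ is smooth in $x$ and homogeneous of degree $j-\nu$ in $z$. If $j-\nu$ is a nonnegative integer, it also contains a polynomial of that degree times $\log|z|$. For $j=\nu$, the coefficient of $\log(1/|z|)$ is $(2\pi)^{-n}\int_{\ms^{n-1}}b_j(x,0,\cdot)$.

The upper bounds in \eqref{eq_Gb} follow, and so does the lower bound near the diagonal. Testing with negative parts and using coercivity gives $\mcg\ge0$. The strong maximum principle and the Harnack inequality up to $M$ \cite[Lemma A.2]{KMW3} give $G>0$ off the diagonal. This proves (1).

\subsection{The second-order term}
Work in an adapted chart. Taylor expansion in $(x,t)$ gives $\mcd=\mcd_0+\mcd_1+\mcd_2+\cdots$, where $\mcd_0=-\pa_t^2-\frac at\pa_t-\Delta$ and
\[\mcd_1=-2t\pi_{ij}\pa_{ij},\qquad\mcd_2=-\pa_i\big(\tfrac13R_{ikjl}x_kx_l+2t\pi_{ij,k}x_k+t^2\Upsilon_{ij}\big)\pa_j-\omega_0\big(t\pa_t+\tfrac\nu2\big).\]
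All tensors are evaluated at $y_*$. Put $\beta_l=\sum_{j+|\alpha|=l}x^\alpha\pa_x^\alpha b_j(0,t,\xi)/\alpha!$. Comparing homogeneities, we get
\[\sum_{i=0}^l\mcd_i(e^{ix\cdot\xi}\beta_{l-i})=0.\]
With the Neumann condition, these equations determine the $\beta_l$ uniquely among polynomials in $x$ with coefficients in $\mathcal S$.

Let $\eta$ solve \eqref{eq_ode} with $F=t\vp$. For $|\xi|=1$ we obtain $\beta_0=\vp$ and $\beta_1=-2\pi(\xi,\xi)\eta$. Since $\pi(\xi,\xi)$ is a harmonic polynomial, the kernel of $\beta_1|_{t=0}=-2\eta(0)\pi(\xi,\xi)|\xi|^{-2\ga-3}$ is $\Pi[\pi(y_*)]$, modulo a smooth function. This defines $c_1$. The computation so far uses only $h_{ij}=\delta_{ij}+O(|x|^2)$.

Now average the equation for $\beta_2$ over simultaneous rotations of $x$ and $\xi$. The curvature term drops out because $\operatorname{Ric}[h](y_*)=0$. The term with $\pi_{ij,k}$ drops out because it is odd. The mean of $\pi(\xi,\xi)^2$ on the unit sphere is $2\|\pi\|^2/(n(n+2))$. By uniqueness, the average $\bar\beta_2$ is independent of $x$, and for $|\xi|=1$
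\[\mcl\bar\beta_2=\frac{8\|\pi\|^2}{n(n+2)}t\eta-\frac{\tr\Upsilon}nt^2\vp+\omega_0\Big(t\vp'+\frac\nu2\vp\Big).\]
Define
\[A_l=\int_0^\infty t^{l-2\ga}\vp^2dt,\qquad\mcn=\int_0^\infty t^{a+1}\vp\eta\,dt.\]
Then $\int t^{a+1}\vp\vp'=-(1-\ga)A_1$, and $A_1=3A_3/(2(1-\ga^2))$ by \eqref{eq_A} below. From \eqref{eq_ode} and \eqref{eq_om},
\[\kappa^{-1}\bar\beta_2|_{t=0}=\Big(\frac{8\mcn}{n(n+2)}-\frac{2A_3}n\Big)\|\pi\|^2+\Big(\frac{A_3}n+\frac{n-2}2A_1\Big)\omega_0=A_3\big(\theta_1\|\pi\|^2+\theta_2\sigma\big),\]
where
\begin{equation}\label{eq_theta}
\begin{aligned}
\theta_1&=\frac8{n(n+2)}\frac{\mcn}{A_3}+\frac{3(n-2)}{8(n-1)(1-\ga^2)}-\frac{4n-5}{2n(n-1)},\\
\theta_2&=\frac1{2n(n-1)}+\frac{3(n-2)}{8(n-1)(1-\ga^2)},\qquad\qquad\theta:=\frac{\theta_1}{\theta_2}.
\end{aligned}
\end{equation}
Thus $\bar\beta_2|_{t=0}=\kappa A_3\theta_2\,\mfa(y_*)|\xi|^{-2\ga-2}$ for all $\xi\ne0$.

If $\nu>2$, let $G_2$ be the kernel of $\beta_2|_{t=0}$. Its average has the stated form, because the kernel of $|\xi|^{-2\ga-2}$ is a positive multiple of $|z|^{2-\nu}$. Taylor expansion in $x$ of \eqref{eq_ker} gives the bounds on $\mcr$ and $\mcy_0\mcr$ for any $\tau<\min\{1,\nu-2\}$.

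If $\nu=2$, the logarithmic part of $k_2(0,z)$ is a positive multiple of $\mfa(y_*)\log(1/|z|)$. All other terms of $G_h-G_0-G_1$ are $\mco_2$, and so are their images under $\mcy_0$. This proves (2).

\subsection{The mass}
In case (b), $b_j=0$ near $y_0$ for $j\ge1$, so $G-G_0$ is smooth there. Let $\mfm$ be its restriction to the diagonal. Then (3) holds with $S_j=0$.

Now let $\nu<2$. For any $h\in[\bh]$ put $\mathsf v=\exp_x^{-1}y$, and consider
\[F_h(x,y)=G_h(x,y)-c_0|\mathsf v|_h^{-\nu}-c_1\pi_x(\mathsf v,\mathsf v)|\mathsf v|_h^{-\nu-1}.\]
It has an expansion of the type \eqref{eq_ker}. By the computation of $\beta_1$ in normal coordinates at $x$, it has a finite limit $\mfm^h(x)$ as $y\to x$. So in its expansion the terms of negative degree and the logarithm in degree zero vanish, and the term of degree zero is independent of $z$. Therefore $\mfm^h$ is smooth, and for small $\tau>0$
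\[F_h=\mfm^h(x)+\mcr'(x,z),\qquad|\mcr'|+|\nabla_x\mcr'|+|z||\nabla_z\mcr'|\le C|z|^\tau.\]
For $h=\phi^{4/\nu}\bh$ we have $d_h^{-\nu}=\phi(x)^{-1}\phi(y)^{-1}d_{\bh}^{-\nu}(1+O(d^2))$. The term involving $\pi$ transforms by the same factor, up to $O(d^{2-\nu})$. Hence $\mfm^h=\phi^{-2}\mfm$, where $\mfm:=\mfm^{\bh}$. In an adapted chart, $\mfm^h$ and $\mfm$ therefore have the same $1$-jet at $y_*$.

Since $n\le3$, the full curvature tensor of $h$ vanishes at $y_*$. So $h_{ij}=\delta_{ij}+O(|x|^3)$, and $\mathsf v=-\mathsf A(x,y)z$ for a smooth matrix $\mathsf A=I+O((|x|+|y|)^3)$. Applying $\mcy_j$ to the two subtracted terms gives $\Pi[S_j]+\mco_2$, where $S_0=\pi(0)$ and $S_i=\pa_i\pi(0)$ are trace-free. This proves \eqref{eq_YG} for small $\tau\le2-\nu$. Finally, $G_h-G_0$ and $\mcy_jG_h$ are $\mco_{\min\{1,\nu\}}$, and $\min\{1,\nu\}>\nu/2$. This completes the proof of (3). \qed

\section{Positivity of the constant $\theta$}\label{app_B}
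Without its first term, $\theta_1$ is exactly the coefficient whose sign gives the dimension restriction in \cite{KMW3}. So we need a lower bound for $\mcn/A_3$. The use of Bessel integrals in this problem goes back to \cite{GQ}.

\begin{prop}\label{prop_theta}
If $\ga\in(0,1)$ and $n\ge2+2\ga$, then $\theta_1>0$, and hence $\theta>0$.
\end{prop}
\begin{proof}
The ratio $\mcn/A_3$ does not depend on the normalization of $\vp$, so we take $\vp=t^\ga\mathsf K_\ga$. The classical formula
\begin{equation}\label{eq_KK}
\int_0^\infty t^{\lambda-1}\mathsf K_\mu\mathsf K_{\mu'}\,dt=\frac{2^{\lambda-3}}{\Gamma(\lambda)}\prod_{\pm,\pm}\Gamma\Big(\frac{\lambda\pm\mu\pm\mu'}2\Big),\qquad\lambda>|\mu|+|\mu'|,
\end{equation}
gives
\begin{equation}\label{eq_A}
A_1=\tfrac12\Gamma(1+\ga)\Gamma(1-\ga),\quad A_2=\tfrac\pi8\Gamma(\tfrac32+\ga)\Gamma(\tfrac32-\ga),\quad A_3=\tfrac13\Gamma(2+\ga)\Gamma(2-\ga).
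\end{equation}
By the equation for $\eta$ and the Cauchy--Schwarz inequality, every nonzero $F$ of finite energy satisfies
\begin{equation}\label{eq_var}
\mcn\ge\frac1{\mathcal E(F)}\Big(\int_0^\infty t^{a+1}\vp F\,dt\Big)^2,\qquad\mathcal E(F)=\int_0^\infty t^a(F'^2+F^2)\,dt.
\end{equation}

\noindent\textsc{Case 1: $n\ge4$.} Take $F=t\vp$. Testing $\mcl\vp=0$ with $t^2\vp$ gives $\mathcal E(F)=A_1$. So $\mcn/A_3\ge A_3/A_1=\frac23(1-\ga^2)$. By the arithmetic--geometric mean inequality,
\[\theta_1\ge2\sqrt{\frac{2(n-2)}{n(n-1)(n+2)}}-\frac{4n-5}{2n(n-1)}.\]
The right-hand side is positive, because for $n=4+s$ with $s\ge0$
\[32n(n-1)(n-2)-(4n-5)^2(n+2)=16s^3+104s^2+183s+42>0.\]

\noindent\textsc{Case 2: $n=3$ and $\ga\le1/2$.} Here $\theta_1>0$ means $\mcn/A_3>\frac{35}{32}-\frac{45}{128(1-\ga^2)}$. So it suffices to prove
\begin{equation}\label{eq_goal}
\frac\mcn{A_3}>\frac{95}{128}-\frac{\ga^2}3.
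\end{equation}
Take $F=t^{\ga+2}\mathsf K_{\ga+2}$. Then $\mcl F=4t^{\ga+1}\mathsf K_{\ga+1}$, and $t^aF'\to0$ as $t\to0$. Formula \eqref{eq_KK} with $\lambda=5$ gives
\[\int_0^\infty t^{a+1}\vp F\,dt=\tfrac54(\tfrac52+\ga)(\tfrac32+\ga)A_2,\qquad\mathcal E(F)=\frac{4(2+\ga)(3+\ga)}{1-\ga}A_3.\]
The function
\[x\mapsto\frac{\Gamma(x+\ga)\Gamma(x-\ga)}{\Gamma(x)^2}=\prod_{i\ge0}\Big(1-\frac{\ga^2}{(x+i)^2}\Big)^{-1}\]
decreases for $x>\ga$. Hence $A_2/A_3\ge3\pi^2/32$. We also have $(\frac52+\ga)^2>(2+\ga)(3+\ga)$, and $\frac{25}{64}(3\pi^2/32)^2>\frac13$ because $\pi^4>97.4$. Therefore \eqref{eq_var} yields
\[\frac\mcn{A_3}>\frac13\Big(\frac32+\ga\Big)^2(1-\ga)=\frac34-\frac{\ga^2}3+\frac\ga3\Big(\frac34-\ga-\ga^2\Big)\ge\frac34-\frac{\ga^2}3\]
for $\ga\le1/2$. This proves \eqref{eq_goal}.
\end{proof}

\end{document}
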